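\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\m}}
\newcommand{\shift}{\mathsf{\Sigma}}
\renewcommand{\leq}{\leqslant}
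\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Partial Euler characteristics and Bass numbers equal to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question, raised by Christensen, Striuli and Veliche, whether a local ring must be Gorenstein when one of its Bass numbers beyond the dimension equals one. We do not settle it in general. We show that any counterexample has, after completion, an embedded prime at which a specific Ext module vanishes. This gives an affirmative answer for complete rings without embedded primes, for Buchsbaum rings, and for all quotients of Gorenstein rings by monomials in a regular sequence. We also prove an analogous bound for semidualizing modules.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns how small the Bass numbers of a local ring can be. Let $(R,\m,k)$ be a commutative noetherian local ring, and set $\mu^n(R)=\dim_k\ext^n_R(k,R)$. When $R$ is not Gorenstein, the following facts are known.
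\begin{enumerate}
\item\label{f1} $\mu^n(R)\geq 1$ for each $n\geq\depth R$; see \cite{ffgr,roberts76}.
\item\label{f2} $\mu^n(R)\geq 2$ for $n=\dim R$; see \cite{foxby,roberts83}.
\item\label{f3} The sequence $(\mu^n(R))$ grows exponentially; see \cite{lyle}.
\end{enumerate}

Christensen, Striuli and Veliche \cite{csv} ask whether the bound in \eqref{f2} persists for every $n>\dim R$. A count of lengths shows that it does for Cohen--Macaulay rings, and a count of ranks does the same for domains with a dualizing complex. Further families are treated in \cite{avramov,csv}. Lyle's theorem \eqref{f3} gives the bound once $n$ exceeds a threshold that depends on $R$. As far as we know, the question is otherwise open.

Our answer is partial. It confines any failure to the embedded primes of the ring and identifies a necessary condition there; see Theorem~\ref{main}. Completion preserves Bass numbers, so the hypothesis of a dualizing complex can always be met by completing.

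\begin{intthm}\label{A}
Let $R$ be a non-Gorenstein local ring with a dualizing complex, and assume $\mu^n(R)=1$ for some $n>\dim R$. Then $R$ has an embedded prime $\p$ such that $S=R_\p$ is Gorenstein on its punctured spectrum and
$$\ext^i_S(\HH^0_{\p S}(S),S)=0\quad\text{for some $i\geq1$.}$$
\end{intthm}

We do not know whether this vanishing can occur. It is excluded in the next three cases, none of which requires $R$ to be Cohen--Macaulay or reduced; see Corollary~\ref{classes}.

\begin{intthm}\label{B}
Let $R$ be a non-Gorenstein local ring. One has $\mu^n(R)\geq2$ for all $n\geq\dim R$ under each of the following conditions.
\begin{enumerate}[\quad\rm(a)]
\item The completion $\widehat R$ has no embedded primes.
\item The ring $R$ is Buchsbaum.
\item One has $R\cong Q/I$, where $Q$ is a Gorenstein local ring and $I$ is generated by monomials in a $Q$-regular sequence.
\end{enumerate}
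\end{intthm}

The Bass numbers of $R$ are the Betti numbers of a dualizing complex, and it is natural to study those of other semidualizing complexes alongside them; see \cite{lyle,sw}. The usual length count relies on the canonical module of an artinian ring having the same length as the ring. We use two counts instead and need no such equality. This leads to the next result; see Theorem~\ref{modules}.

\begin{intthm}\label{C}
Let $R$ be a local ring whose embedded primes, if any, have height one. If $C$ is a nonfree semidualizing $R$-module, then $\beta_n(C)\geq2$ for all $n\geq0$.
\end{intthm}

Section~\ref{sec:euler} carries out the counts and reduces the problem to one about syzygies of finite length. Section~\ref{sec:bass} analyzes such syzygies for dualizing complexes. Section~\ref{sec:ex} shows that the bound $2$ is attained and improves it for one class of rings.

\section{Background}\label{sec:back}

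\emph{In what follows, $(R,\m,k)$ is a commutative noetherian local ring, $E$ is the injective hull of $k$, and $(-)^\vee=\Hom_R(-,E)$. Length is denoted $\ell$.}

\begin{para}\label{syz}
Complexes are graded homologically, and $\shift$ is the shift. Let $C$ be a complex whose total homology is nonzero and finitely generated, and set $\sup C=\sup\{i\mid \HH_i(C)\neq0\}$. Let $F$ be a minimal free resolution of $C$, so that $\beta_i(C)$ is the rank of $F_i$. For each prime $\p$ one has $\beta_i(C_\p)\leq\beta_i(C)$, where the first number is computed over $R_\p$.

For $n>\sup C$ set $Z_n=Z_n(C)=\im(\partial_n)\subseteq F_{n-1}$. There are exact sequences
\begin{equation}\label{ses}\tag{$\ast$}
0\to Z_{n+1}\to F_n\to Z_n\to0,
\end{equation}
and the quotient of $F$ by its subcomplex $F_{<n}$ is a minimal free resolution of $\shift^nZ_n$. If $C$ has infinite projective dimension, then each of these modules $Z_n$ is nonzero. When $C$ is a module we also set $Z_0=C$.
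\end{para}

\begin{para}\label{sd}
A complex $C$ as in \ref{syz} is \emph{semidualizing} if the homothety morphism $R\to\mathbf{R}\Hom_R(C,C)$ is an isomorphism. We call it \emph{trivial} if $C\simeq\shift^jR$ for some $j$. The following facts are from \cite{christensen}.
\begin{enumerate}[\quad\rm(a)]
\item Each localization $C_\p$ is semidualizing over $R_\p$.
\item If $C$ is nontrivial, then it has infinite projective dimension.
\item If $R$ is artinian, then $C$ is isomorphic to a shift of a module.
\end{enumerate}
A semidualizing module is faithful, so a cyclic one is free.
\end{para}

\begin{para}\label{dual}
A \emph{dualizing complex} is a semidualizing complex $D$ of finite injective dimension. It is trivial if and only if $R$ is Gorenstein. We always normalize it so that $\RG D\simeq E$. Then the following hold; see \cite[Chapter V]{hartshorne}.
\begin{enumerate}[\quad\rm(a)]
\item One has $\beta_i(D)=\mu^i(R)$ for all $i$.
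\item One has $D^\vee\simeq\RG R$. Hence $\HH_i(D)^\vee\cong\HH^i_\m(R)$ and $\sup D=\dim R$.
\item The complex $\shift^{-\dim(R/\p)}D_\p$ is a normalized dualizing complex for $R_\p$.
\end{enumerate}
We use two consequences. If $F$ is a minimal free resolution of $D$ and $L$ has finite length, then adjunction and (b) give
$$\HH_i(L\otimes_RF)^\vee\cong\ext^i_R(L,\RG R)\cong\ext_R^i(L,R).$$
Also, if $d=\dim R$ is positive, then $\HH^0_\m(\HH_d(D))\cong\HH_d(\RG D)=0$.
\end{para}

\section{Partial Euler characteristics}\label{sec:euler}

In this section we determine where a Betti number of a semidualizing complex can equal one.

\begin{defn}
For a complex $C$ as in \ref{syz} and an integer $n$, set
$$\chi_{<n}(C)=\sum_{i<n}(-1)^{n-1-i}\beta_i(C).$$
\end{defn}

We begin with the artinian case. For $C=E$ the two counts in the proof coincide, and the argument is the known one; compare \cite{csv,jl}.

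\begin{prop}\label{artin}
If $R$ is artinian and $C$ is a nonfree semidualizing $R$-module, then $\beta_n(C)\geq2$ for all $n\geq0$.
\end{prop}

\begin{proof}
Set $Z_i^\dagger=\Hom_R(Z_i,C)$. Each $Z_i$ is nonzero by \ref{sd}(b), and so is each $Z_i^\dagger$ because $R$ is artinian. Since $\ext^1_R(Z_i,C)\cong\ext_R^{i+1}(C,C)=0$, the sequences \eqref{ses} induce exact sequences
$$0\to Z_i^\dagger\to C^{\beta_i(C)}\to Z_{i+1}^\dagger\to0.$$
Set $a=\ell(C)/\ell(R)$. Starting from $Z_0=C$ and $Z_0^\dagger\cong R$, induction on $n$ yields
$$\frac{\ell(Z_n)}{\ell(R)}=\chi_{<n}(C)+(-1)^na
\qquad\text{and}\qquad
\frac{\ell(Z_n^\dagger)}{\ell(C)}=\chi_{<n}(C)+(-1)^na^{-1}.$$
Suppose $\beta_n(C)=1$. Then $Z_n$ is a nonzero proper quotient of $R$, and $Z_n^\dagger$ is a nonzero proper submodule of $C$. Both displayed numbers therefore lie strictly between $0$ and $1$. Hence $a$ and $a^{-1}$ lie in one open interval with consecutive integer endpoints. This is impossible, since any interval containing $a$ and $a^{-1}$ contains $1$.
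\end{proof}

\begin{lem}\label{rank}
Let $C$ be a complex as in \ref{syz}, and let $\q$ be a prime with $C_\q\simeq\shift^jR_\q$. For each $n>\sup C$, the $R_\q$-module $(Z_n)_\q$ is free of rank $\chi_{<n}(C)+(-1)^{n-j}$.
\end{lem}

\begin{proof}
The complex $F_\q$ is the direct sum of $\shift^jR_\q$ and a contractible complex, so $(Z_n)_\q$ is free. Since $j<n$, the only homology of the finite free complex
$$0\to(Z_n)_\q\to(F_{n-1})_\q\to(F_{n-2})_\q\to\cdots$$
is $R_\q$ in degree $j$. Take the alternating sum of the ranks.
\end{proof}

The integer $j$ may vary with $\q$, but the parity of the rank does not. For this reason the next result needs no equidimensionality hypothesis.

\begin{thm}\label{reduce}
Let $C$ be a nontrivial semidualizing complex with $\beta_n(C)=1$ for some $n>\sup C$. Let $\p$ be minimal among the primes at which $C$ is nontrivial. Then $\p$ is an embedded prime of $R$, one has $\beta_n(C_\p)=1$, and one of the $R_\p$-modules $Z_n(C_\p)$ and $Z_{n+1}(C_\p)$ has finite length.
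\end{thm}

\begin{proof}
By \ref{syz} and \ref{sd}(b) we have $1\leq\beta_n(C_\p)\leq\beta_n(C)=1$. Thus we may localize and assume $\p=\m$. Proposition~\ref{artin} and \ref{sd}(c) show that $\dim R>0$.

For each prime $\q\neq\m$, Lemma~\ref{rank} says that $(Z_n)_\q$ is free of rank congruent to $\chi_{<n}(C)+1$ modulo $2$. As $Z_n$ is cyclic, this rank is $0$ or $1$, so it is independent of $\q$. If it is $0$, then $Z_n$ has finite length. If it is $1$, then \eqref{ses} shows that $Z_{n+1}$ has finite length. Both modules are nonzero submodules of free modules, so $\m$ is associated to $R$ in either case.
\end{proof}

\begin{cor}\label{s1}
If $R$ has no embedded primes and $C$ is a nontrivial semidualizing complex, then $\beta_n(C)\geq2$ for all $n>\sup C$.\qed
\end{cor}

To handle embedded primes of height one we use a standard sign rule, whose proof we recall. For a complex $Y$ with homology of finite length, set $\chi(Y)=\sum_i(-1)^i\ell(\HH_i(Y))$.

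\begin{lem}\label{sign}
Assume $\dim R=1$. If $Y$ is a finite free complex with homology of finite length, then $\chi(\Hom_R(Y,R))=-\chi(Y)$.
\end{lem}

\begin{proof}
We may assume that $R$ is complete. Set $Y^*=\Hom_R(Y,R)$. The function $\theta(M)=\chi(Y\otimes_RM)+\chi(Y^*\otimes_RM)$ is additive on exact sequences of finitely generated modules. It vanishes on modules of finite length: the complex $Y$ is exact at a minimal prime, so its ranks have alternating sum zero.

It thus suffices to prove $\theta(R/\q)=0$ for each minimal prime $\q$. The normalization $V$ of $R/\q$ is a discrete valuation ring, and $V/(R/\q)$ has finite length, so $\theta(R/\q)=\theta(V)$. The complex $Y\otimes_RV$ is a direct sum of shifts of complexes $0\to V\xrightarrow{v}V\to0$ with $v\neq0$. Dualizing such a summand moves its homology $V/vV$ from degree $i$ to degree $-i-1$. Hence $\theta(V)=0$.
\end{proof}

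We can now prove Theorem~\ref{C}.

\begin{thm}\label{modules}
Assume that every embedded prime of $R$ has height one. If $C$ is a nonfree semidualizing $R$-module, then $\beta_n(C)\geq2$ for all $n\geq0$.
\end{thm}

\begin{proof}
The case $n=0$ is in \ref{sd}, and all $\beta_n(C)$ are positive. Suppose $\beta_n(C)=1$ for some $n\geq1$. By Theorem~\ref{reduce} we may assume that $\dim R=1$, that $C$ is nonfree but is free at the minimal primes, and that $Z=Z_m$ has finite length for some $m\geq1$. Lemma~\ref{rank} gives
\begin{equation}\label{one}\tag{$\dagger$}
\sum_{i<m}(-1)^i\beta_i(C)=1.
\end{equation}
In particular $m\geq2$, because $C$ is not cyclic.

Set $U=F_{<m}$. By \eqref{one}, the supertrace $\str\colon\Hom_R(U,U)\to R$ sends the identity to $1$. Thus there is a decomposition of complexes
$$\Hom_R(U,U)=R\cdot\mathrm{id}\oplus Y,\qquad Y=\Ker(\str).$$
This decomposition is orthogonal for the perfect pairing $(f,g)\mapsto\str(fg)$, so $Y\cong\Hom_R(Y,R)$. Since $U_\q\simeq R_\q$ for each minimal prime $\q$, the homology of $Y$ has finite length. Lemma~\ref{sign} now gives $\chi(Y)=0$.

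On the other hand, the triangle $\shift^{m-1}Z\to U\to C\to$ induces a triangle
$$\Hom_R(U,\shift^{m-1}Z)\to Y\to\operatorname{Cone}\bigl(R\to\Hom_R(U,C)\bigr)\to.$$
The first term has Euler characteristic $(-1)^{m-1}\ell(Z)$ by \eqref{one}. As $C$ is semidualizing, the sequence
$$0\to R\to\Hom_R(F_0,C)\to\cdots\to\Hom_R(F_{m-1},C)\to\Hom_R(Z,C)\to0$$
is exact. So the only homology of the third term is $\Hom_R(Z,C)$, in degree $1-m$. Therefore
$$\chi(Y)=(-1)^{m-1}\bigl(\ell(Z)+\ell(\Hom_R(Z,C))\bigr)\neq0,$$
a contradiction.
\end{proof}

\section{Bass numbers}\label{sec:bass}

In this section $D$ is a normalized dualizing complex for $R$, with minimal free resolution $F$ and syzygies $Z_n$. We set $H=\HH^0_\m(R)$.

The first lemma adapts to dualizing complexes a known link between syzygies of finite length and the vanishing of Tor against $R/H$; for modules, see De Stefani, Huneke and N\'u\~nez-Betancourt \cite{dhn}, and also Beck and Leamer \cite{bl}.

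\begin{lem}\label{vanish}
If $Z_m$ has finite length for some $m>\dim R$ with $m\geq3$, then $\ext_R^{m-2}(H,R)=0$.\end{lem}

\begin{proof}
Set $U=F_{<m}$ and $\overline U=U/HU$. Applying $\RG$ to the triangle $U\to D\to\shift^mZ_m\to$ gives a triangle
$$\RG U\to E\to\shift^mZ_m\to.$$
Hence $\HH_i(\RG U)=0$ unless $i\in\{0,m-1\}$. The complex $\overline U$ is concentrated in degrees at most $m-1$, and $\HH^0_\m$ vanishes on each of its terms. Thus $\HH_{m-1}(\RG\overline U)=0$. The terms of $H\otimes_RU$ have finite length, so there is an exact sequence
$$\HH_{m-1}(\RG\overline U)\to\HH_{m-2}(H\otimes_RU)\to\HH_{m-2}(\RG U).$$
Since $m\geq3$, both outer terms vanish. The middle term is $\HH_{m-2}(H\otimes_RF)$, whose Matlis dual is $\ext_R^{m-2}(H,R)$ by \ref{dual}.
\end{proof}

The case $m=2$ requires a different argument, as Example~\ref{small} shows. Its result holds for every ring of dimension one.

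\begin{prop}\label{dimone}
If $R$ is a non-Gorenstein local ring of dimension one, then $\mu^2(R)\geq2$.
\end{prop}

\begin{proof}
We may assume that $R$ is complete. Write $\mu^i=\mu^i(R)$. By \ref{dual} we have $\HH^0_\m(\HH_1(D))=0$, and so
$$\HH^0_\m(Z_2)=\HH^0_\m(\Ker\partial_1)=\Ker(H\otimes_R\partial_1).$$
The cokernel of $H\otimes_R\partial_1$ is $H\otimes_R\HH_0(D)\cong H\otimes_RH^\vee$, whose Matlis dual is $\End_R(H)$. Counting lengths gives
\begin{equation}\label{len}\tag{$\ddagger$}
\ell(\HH^0_\m(Z_2))=(\mu^1-\mu^0)\,\ell(H)+\ell(\End_R(H)).
\end{equation}

Suppose $\mu^2=1$. The only possible embedded prime is $\m$, so Theorem~\ref{reduce} shows that $H\neq0$ and that $R$ is Gorenstein at each minimal prime $\q$. By \ref{dual}(c) we have $D_\q\simeq\shift R_\q$. Lemma~\ref{rank} then says that $Z_2$ has rank $\mu^1-\mu^0-1$, and this rank is $0$ or $1$.

If the rank is $0$, then $Z_2$ is a cyclic submodule of $HF_1$. Since $R/\ann_R(H)$ embeds in $\End_R(H)$, we obtain
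$$\ell(Z_2)\leq\ell(R/\ann_R(H))\leq\ell(\End_R(H)).$$
This contradicts \eqref{len}, as $\mu^1-\mu^0=1$ and $H\neq0$.

If the rank is $1$, then $Z_3$ is a submodule of $F_2=R$ of finite length. Hence $\HH^0_\m(Z_2)\cong H/Z_3$ has length at most $\ell(H)$. This also contradicts \eqref{len}, as now $\mu^1-\mu^0=2$.
\end{proof}

The following result is Theorem~\ref{A}.

\begin{thm}\label{main}
Let $R$ be a non-Gorenstein local ring with a dualizing complex, and assume $\mu^n(R)=1$ for some $n>\dim R$. Then $R$ has an embedded prime $\p$ such that $S=R_\p$ is Gorenstein on its punctured spectrum and $\ext^i_S(\HH^0_{\p S}(S),S)=0$ for some $i\geq1$.
\end{thm}

\begin{proof}
Let $\p$ be minimal among the primes at which $R$ is not Gorenstein. Then $S=R_\p$ is Gorenstein on its punctured spectrum, and $\p$ is embedded by Theorem~\ref{reduce}. Set $n'=n-\dim(R/\p)$, so that $n'>\dim S\geq1$.

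Theorem~\ref{reduce} and \ref{dual}(c) show that $\mu^{n'}(S)=1$. They also show that the normalized dualizing complex of $S$ has a syzygy $Z_m$ of finite length with $m\in\{n',n'+1\}$. If $n'=2$, then $\dim S=1$, contrary to Proposition~\ref{dimone}. Hence $m\geq3$, and Lemma~\ref{vanish} applies over $S$.
\end{proof}

The corollary below contains Theorem~\ref{B}. Kimura \cite{kimura} obtains other lower bounds for the rings in (c) when they are Cohen--Macaulay.

\begin{cor}\label{classes}
Let $R$ be a non-Gorenstein local ring. One has $\mu^n(R)\geq2$ for all $n\geq\dim R$ under each of the following conditions.
\begin{enumerate}[\quad\rm(a)]
\item For each embedded prime $\p$ of $\widehat R$, the residue field of $S=\widehat R_\p$ is a direct summand of $\HH^0_{\p S}(S)$.
\item The ring $R$ is Buchsbaum.
\item One has $R\cong Q/I$, where $Q$ is a Gorenstein local ring and $I$ is generated by monomials in a $Q$-regular sequence $x_1,\dots,x_c$.
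\end{enumerate}
\end{cor}

\begin{proof}
By facts \eqref{f1} and \eqref{f2} from the introduction, we need only exclude $\mu^n(R)=1$ for $n>\dim R$.

(a) Each such ring $S$ has depth zero and positive dimension, so it is not Gorenstein. By \eqref{f1} we have $\mu^i(S)\neq0$ for all $i\geq0$. Hence $\ext^i_S(\HH^0_{\p S}(S),S)\neq0$ for all $i\geq0$. Apply Theorem~\ref{main} to $\widehat R$.

(b) The ring $\widehat R$ is Buchsbaum. It is therefore Cohen--Macaulay on its punctured spectrum, and its maximal ideal annihilates its zeroth local cohomology module; see \cite{sv}. Thus (a) holds.

(c) We may assume that $Q$ is complete. Let $J\subset\mathbb Z[X_1,\dots,X_c]$ be a monomial ideal that specializes to $I$ under $X_i\mapsto x_i$. Let $J'\subset\mathbb Z[X_{ij}]$ be its polarization, and let $R'$ be the localization of $Q[X_{ij}]/(J')$ at the ideal generated by the $X_{ij}$ and the maximal ideal of $Q$.

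The elements $X_{ij}-X_{i1}$ with $j\geq2$ form an $R'$-regular sequence, and the quotient is a localization of $Q[X_1,\dots,X_c]/(J)$. This last module has a finite filtration whose factors are quotients of $Q[X_1,\dots,X_c]$ by sets of variables. Every subsequence of $x_1,\dots,x_c$ is $Q$-regular, so the Koszul complex on the elements $X_i-x_i$ is acyclic on each factor. Thus $R$ is the quotient of $R'$ by a regular sequence, say of length $t$. In particular, $R'$ is not Gorenstein, $\dim R'=\dim R+t$, and $\mu^{n+t}(R')=\mu^n(R)$.

The ring $R'$ is a quotient of a Gorenstein ring, so it has a dualizing complex. It is flat over the Cohen--Macaulay ring $Q$ with reduced fibers, so it has no embedded primes. Apply Corollary~\ref{s1} to its dualizing complex.
\end{proof}

\section{Sharpness of the bounds}\label{sec:ex}

The ring in the first example is well known. It shows that the bound $2$ is attained, and that a dualizing complex can have a syzygy of finite length in positive dimension.

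\begin{ex}\label{small}
Set $R=k[\![x,y]\!]/(x^2,xy)$. This is a Buchsbaum ring of dimension one with $H=(x)\cong k$, so $\mu^0(R)=1$. From $\m=(x)\oplus(y)\cong k\oplus R/(x)$ one obtains $\Hom_R(\m,R)\cong(x)\oplus\m$. The image of $R$ in this module is generated by $(x,y)$ and has colength $2$, so $\mu^1(R)=2$.

The localization of $R$ at its minimal prime is a field. By Lemma~\ref{rank}, the module $Z_2$ has rank $0$. The first display in the proof of Proposition~\ref{dimone} then gives
$$Z_2=\Ker(H\otimes_R\partial_1)\cong k^2.$$
Hence $\mu^2(R)=2$. Since $\Hom_R(H,R)\neq0$, the hypothesis $m\geq3$ in Lemma~\ref{vanish} cannot be dropped.
\end{ex}

Determinants give a better bound under stronger hypotheses. For $n=\dim R+1$, the next result is a consequence of Kimura's theorem that $\beta_1(\omega)>\beta_0(\omega)$ over generically Gorenstein Cohen--Macaulay rings that are not Gorenstein \cite{kimura}.

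\begin{prop}\label{three}
Let $R$ be a non-Gorenstein Cohen--Macaulay local ring with canonical module $\omega$. If $R$ is Gorenstein at every prime of height at most one, then $\mu^n(R)\geq3$ for all $n>\dim R$.
\end{prop}

\begin{proof}
Let $F$ be a minimal free resolution of $\omega$, with syzygies $Z_j$. We must show $\beta_j(\omega)\geq3$ for $j\geq1$. Each $Z_j$ is a nonzero maximal Cohen--Macaulay module, and it has a rank by Lemma~\ref{rank}. If $\beta_j(\omega)\leq2$, then $Z_j$ and $Z_{j+1}$ both have rank one. Let $m$ be the even one of the integers $j$ and $j+1$.

On the Gorenstein locus $W$ of $R$, the sequence
$$0\to Z_m\to F_{m-1}\to\cdots\to F_0\to\omega\to0$$
is an exact sequence of vector bundles. Taking determinants gives $Z_m|_W\cong\omega|_W$. The complement of $W$ has codimension at least two, so a maximal Cohen--Macaulay module equals its module of sections over $W$. Hence $Z_m\cong\omega$. Since $\ext^1_R(Z_{m-1},\omega)=0$, the inclusion $Z_m\subseteq F_{m-1}$ splits. This contradicts the minimality of $F$.
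\end{proof}

\begin{ex}
Let $R$ be the quotient of a power series ring over $k$ by the maximal minors of a generic $2\times3$ matrix. This ring is normal and Cohen--Macaulay of dimension $4$, and the matrix is a minimal presentation of $\omega$. Thus $\mu^5(R)=3$, and the bound in Proposition~\ref{three} is attained.
\end{ex}

\begin{thebibliography}{99}

\bibitem{avramov}
L.~L. Avramov, \emph{A cohomological study of local rings of embedding codepth 3}, J. Pure Appl. Algebra \textbf{216} (2012), 2489--2506.

\bibitem{bl}
K.~A. Beck and M.~J. Leamer, \emph{Asymptotic behavior of dimensions of syzygies}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2245--2252.

\bibitem{christensen}
L.~W. Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem{csv}
L.~W. Christensen, J.~Striuli, and O.~Veliche, \emph{Growth in the minimal injective resolution of a local ring}, J. Lond. Math. Soc. (2) \textbf{81} (2010), 24--44.

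\bibitem{dhn}
A.~De~Stefani, C.~Huneke, and L.~N\'u\~nez-Betancourt, \emph{Frobenius Betti numbers and modules of finite projective dimension}, J. Commut. Algebra \textbf{9} (2017), 455--490.

\bibitem{ffgr}
R.~Fossum, H.-B. Foxby, P.~Griffith, and I.~Reiten, \emph{Minimal injective resolutions with applications to dualizing modules and Gorenstein modules}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{45} (1975), 193--215.

\bibitem{foxby}
H.-B. Foxby, \emph{On the $\mu^i$ in a minimal injective resolution II}, Math. Scand. \textbf{41} (1977), 19--44.

\bibitem{hartshorne}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics, vol.~20, Springer-Verlag, Berlin, 1966.

\bibitem{jl}
D.~A. Jorgensen and G.~J. Leuschke, \emph{On the growth of the Betti sequence of the canonical module}, Math. Z. \textbf{256} (2007), 647--659.

\bibitem{kimura}
K.~Kimura, \emph{On some problems concerning the growth of Betti numbers}, preprint (2026), arXiv:2610.29309.

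\bibitem{lyle}
J.~Lyle, \emph{Exponential growth of Bass numbers over local rings}, preprint (2026), arXiv:2612.28548.

\bibitem{roberts76}
P.~Roberts, \emph{Two applications of dualizing complexes over local rings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 103--106.

\bibitem{roberts83}
P.~Roberts, \emph{Rings of type 1 are Gorenstein}, Bull. London Math. Soc. \textbf{15} (1983), 48--50.

\bibitem{sw}
S.~Sather-Wagstaff, \emph{Bass numbers and semidualizing complexes}, Commutative algebra and its applications, Walter de Gruyter, Berlin, 2009, pp.~349--381.

\bibitem{sv}
J.~St\"uckrad and W.~Vogel, \emph{Buchsbaum rings and applications}, Springer-Verlag, Berlin, 1986.

\end{thebibliography}

\end{document}
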